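\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\dee}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the initial trace estimates\\
for a semilinear heat equation\\ under the Dirichlet boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hisa and Ishige proved that a nonnegative solution to $\partial_tu=\Delta u+u^p$
with zero Dirichlet data has an initial trace on the closure of the domain,
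and obtained sharp interior and boundary estimates of this trace.
We give a short proof of these results.
All the estimates follow from one inequality, which is proved by Kaplan's method
with an envelope of cones as the weight.
The Gaussian lower bound assumed for the heat kernel in the original theorem is not needed,
and the constants depend only on the dimension and on $p$.
\end{abstract}

\noindent{\it MSC:} 35K58, 35A01, 35A21, 35K20

\section{Introduction}
Consider the problem
\begin{equation}
\tag{E}\label{E}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u+u^p,\quad u\ge 0 & \mbox{in}\quad\Omega\times(0,T),\vspace{3pt}\\
u=0 & \mbox{on}\quad\partial\Omega\times(0,T).
\end{array}
\right.
\end{equation}
Here $p>1$, $T\in(0,\infty]$, and $\Omega\subset\R^N$, $N\ge1$, is a uniformly regular domain
of class $C^2$ (see \cite[Section~1]{QS}) with $\partial\Omega\neq\emptyset$.
Put $d(x):={\rm dist}\,(x,\partial\Omega)$.
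As $t\to+0$, the measures $d(x)u(x,t)\,\dee x$ converge to a Radon measure on $\overline\Omega$,
called the initial trace, and the source term limits the mass that it can place in a small set.
These limits are also necessary conditions on a nonnegative Radon measure $\mu$ for the solvability of
\begin{equation}
\tag{P}\label{P}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u+u^p & \mbox{in}\quad\Omega\times(0,T),\vspace{3pt}\\
u=0 & \mbox{on}\quad\partial\Omega\times(0,T),\vspace{3pt}\\
du=\mu & \mbox{on}\quad\overline\Omega\times\{0\}.
\end{array}
\right.
\end{equation}
Their sharp form was found by Hisa and Ishige \cite{HI24}.
The aim of this paper is a short proof of their theorem, under a weaker hypothesis.

Initial traces for the linear heat equation go back to Widder \cite{Wi}; see \cite{HC} for bounded cylinders
and \cite{AD,BP} for early work on equations with a source.
Write $p_k:=1+2/k$. The results closest to ours are the following.
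\begin{itemize}
\item[(A)]
In $\R^N$, Hisa and Ishige \cite{HI18} bounded the mass of the trace in a ball of radius $\sigma$ by
$C\sigma^{N-2/(p-1)}$, with a logarithmic gain if $p=p_N$.
The gain comes from an integral inequality for a Gaussian average of $u$.
\item[(B)]
In a half-space, Hisa, Ishige, and Takahashi \cite{HIT} showed that $p_{N+1}$ is critical at boundary points
and that the trace does not charge the boundary if $p\ge2$.
Their proof compares the explicit heat kernel at two different times.
\item[(C)]
In a general domain this comparison is not available.
The proof in \cite{HI24} passes to a distributional formulation and applies the test function method
of \cite{IS,IKO,MP} three times: in interior balls, in a collar of the boundary, and in balls sliding along a normal.
It also uses a Gaussian lower bound for the heat kernel and auxiliary problems in subdomains.
The construction of the trace relies on gradient regularity up to the corner $\partial\Omega\times\{0\}$.
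\end{itemize}
Recently Torebek \cite{To} gave another proof of the interior estimate for $p=p_N$,
for integrable data in a bounded domain, by iterating over parabolic scales.
We know of no proof of the boundary estimates in general domains other than~(C).

\subsection{Notation and definition of solutions}
Let $B(x,r)$ be the open ball with center $x$ and radius $r$, and put
$$
B_\Omega(x,r):=\overline\Omega\cap B(x,r),\quad
\Omega(r):=\{x\in\overline\Omega:d(x)\le r\},\quad
Q_T:=\Omega\times(0,T).
$$
We write $u(t)=u(\cdot,t)$ and $a_+=\max\{a,0\}$, and $\chi_E$ is the characteristic function of $E$.
The symbol ${\mathcal M}(\overline\Omega)$ stands for the nonnegative Radon measures on $\overline\Omega$,
and $C_c(\overline\Omega)$ for the restrictions to $\overline\Omega$ of compactly supported continuous functions on $\R^N$.
Let $n_z$ be the inner unit normal at $z\in\partial\Omega$.
We fix $R_*\in(0,\infty]$ for which the interior ball condition
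\begin{equation}
\label{ball}
B(z+rn_z,r)\subset\Omega,\qquad z\in\partial\Omega,\quad 0<r<R_*,
\end{equation}
holds. Every uniformly regular domain of class $C^2$ admits such an $R_*$.

Let $G$ be the minimal Dirichlet heat kernel of $\Omega$, and set
$[S(t)f](x):=\int_\Omega G(x,y,t)f(y)\,\dee y$ for measurable $f\ge0$.
We use only the following standard qualitative facts about $G$.
They come from linear parabolic regularity and Hopf's lemma
(see \cite{LSU,Li}; they are collected in \cite[Section~1.1]{HI24}).
\begin{itemize}
\item[(G1)]
$G$ is positive and symmetric in $(x,y)$, and $S(t+s)=S(t)S(s)$.
For $0\le f\in C_c(\overline\Omega)$, the function $S(t)f$ solves the heat equation classically in $Q_\infty$
and takes the initial values $f$ continuously at each point of $\Omega$.
\item[(G2)]
$K(x,y,t):=G(x,y,t)/d(y)$ extends to a positive continuous function on
$\Omega\times\overline\Omega\times(0,\infty)$, which is bounded for each fixed $t$.
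\end{itemize}
For $y\in\partial\Omega$ the extension equals $\langle\nabla_yG(x,y,t),n_y\rangle$.
By dominated convergence, (G1) and (G2) give
\begin{equation}
\label{Ksemi}
K(x,y,t+s)=\int_\Omega G(x,\xi,t)K(\xi,y,s)\,\dee\xi,\qquad x\in\Omega,\quad y\in\overline\Omega.
\end{equation}
Solutions are understood as in \cite{HI24}.
\begin{definition}
Let $u\ge0$ be measurable and finite almost everywhere in $Q_T$.
\begin{itemize}
\item[{\rm (1)}]
We call $u$ a solution to \eqref{E} in $Q_T$ if, for a.a.~$\tau\in(0,T)$ and a.a.~$(x,t)\in\Omega\times(\tau,T)$,
\begin{equation}
\label{defE}
u(x,t)=[S(t-\tau)u(\tau)](x)+\int_\tau^t[S(t-s)u(s)^p](x)\,\dee s.
\end{equation}
\item[{\rm (2)}]
Given $\mu\in{\mathcal M}(\overline\Omega)$, we call $u$ a solution to \eqref{P} in $Q_T$ if, for a.a.~$(x,t)\in Q_T$,
\begin{equation}
\label{defP}
u(x,t)=\int_{\overline\Omega}K(x,y,t)\,\dee\mu(y)+\int_0^t[S(t-s)u(s)^p](x)\,\dee s.
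\end{equation}
\end{itemize}
\end{definition}

\subsection{Main results}
The first statement is \cite[Theorem~1.1]{HI24}. It provides the measure to be estimated.
\begin{theorem}
\label{T1}
Let $T\in(0,\infty]$.
\begin{itemize}
\item[{\rm (1)}]
For every solution $u$ to \eqref{E} in $Q_T$ there is exactly one $\nu\in{\mathcal M}(\overline\Omega)$,
the initial trace, such that
$$
\esslim_{t\to+0}\int_\Omega\psi(y)d(y)u(y,t)\,\dee y=\int_{\overline\Omega}\psi\,\dee\nu,
\qquad\psi\in C_c(\overline\Omega).
$$
\item[{\rm (2)}]
Every solution to \eqref{P} in $Q_T$ solves \eqref{E} in $Q_T$, and its initial trace is $\mu$.
\end{itemize}
\end{theorem}
The main theorem is the following strengthening of \cite[Theorem~1.2]{HI24}.
\begin{theorem}
\label{T2}
There is $C=C(N,p)>0$ with the following property.
Let $R_*$ satisfy \eqref{ball}, let $T\le R_*^2$ be finite, and let $\nu$ be the initial trace
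of a solution to \eqref{E} in $Q_T$. Let $z\in\overline\Omega$ and $\sigma\in(0,\sqrt T)$.
\begin{itemize}
\item[{\rm (1)}]
For every $p>1$,
$$
\nu(B_\Omega(z,\sigma))\le C\inf_{s\in[\sigma,\sqrt T)}\Big\{(d(z)+s)s^{N-\frac2{p-1}}\Big\}.
$$
\item[{\rm (2)}]
If $p=p_N$, then
$$
\nu(B_\Omega(z,\sigma))\le C(d(z)+\sigma)
\bigg[\log\bigg(e+\frac{\min\{d(z),\sqrt T\}}{\sigma}\bigg)\bigg]^{-\frac N2}.
$$
\item[{\rm (3)}]
If $p=p_{N+1}$ and $z\in\partial\Omega$, then
$$
\nu(B_\Omega(z,\sigma))\le C\bigg[\log\bigg(e+\frac{\sqrt T}{\sigma}\bigg)\bigg]^{-\frac{N+1}2}.
$$
\item[{\rm (4)}]
If $p\ge2$, then $\nu(\partial\Omega)=0$.
\end{itemize}
\end{theorem}
\begin{remark}
{\rm
In \cite{HI24} the constants depend on $\Omega$, and $R_*$ must satisfy a condition~({\bf D}) in two parts.
The first part implies \eqref{ball}. The second is the bound
\begin{equation}
\label{gauss}
G(x,y,t)\ge C_G^{-1}t^{-\frac N2}\frac{d(x)}{d(x)+\sqrt t}\,\frac{d(y)}{d(y)+\sqrt t}\,
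e^{-C_G|x-y|^2/t},\qquad 0<t<R_*^2,
\end{equation}
which we do not assume.
Contrary to \cite[Remark~1.1]{HI24}, this bound can fail in an unbounded uniformly regular domain.
Let $\Omega\subset\R^2$ be the complement of the half-strip $\{x_1\ge-1,\ |x_2|\le1\}$ with its end smoothly rounded,
and let $x=(j,2)$ and $y=(j,-2)$, where $j\ge1$. Then $d(x)=d(y)=1$ and $|x-y|=4$.
However, $G(\cdot,y,t)\le(4\pi t)^{-1}e^{-j^2/4t}\le j^{-2}$ on $\{x_1=0\}$,
so the maximum principle in $\{x_1>0,\ x_2>1\}$ gives $G(x,y,t)\le j^{-2}$.
}
\end{remark}
In \cite{HI24}, assertion~(4) is deduced from a weighted estimate near a compact boundary, \cite[Theorem~1.3]{HI24}.
We do not need this estimate, but our method yields it in a few lines.
The hypotheses imposed there imply \eqref{hyp} below, where $R^{-2}:=0$ if $R=\infty$.
\begin{theorem}
\label{T3}
Let $\partial\Omega$ be compact, $R\in(0,\infty]$, and $d\in C^2(\Omega(R))$.
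Let $\phi\in C^2(\overline\Omega)$ be positive in $\Omega$ and zero on $\partial\Omega$, and suppose that
\begin{equation}
\label{hyp}
d|\nabla\phi|\le A\phi,\qquad d|\Delta d|\le A,\qquad|\Delta\phi|\le AR^{-2}\phi\qquad\mbox{in}\quad\Omega(R)
\end{equation}
for some $A>0$. If $\nu$ is the initial trace of a solution to \eqref{E} in $Q_T$ with $T\in(0,R^2]$, then
$$
\int_{\Omega(\sigma)}\frac\phi d\,\dee\nu\le
C(A,p)\bigg(\int_{2\sigma^2}^T\bigg(\int_{\Omega(\sqrt t)}\phi\,\dee x\bigg)^{1-p}\dee t\bigg)^{-\frac1{p-1}},
\qquad0<\sigma<\sqrt{T/2}.
$$
Here $\phi/d$ is extended to $\partial\Omega$ by continuity.
\end{theorem}
The existence results of \cite[Section~5]{HI24}, which show that these estimates are sharp, are not discussed here.
\vspace{5pt}

All four assertions of Theorem~\ref{T2} come from one inequality.
For every nonempty, bounded, relatively open set $E\subset\overline\Omega$ we prove that
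\begin{equation}
\label{key}
\nu(E)\le C(N,p)\bigg(\int_0^TV_E(t)^{1-p}\,\dee t\bigg)^{-\frac1{p-1}},
\end{equation}
where
$$
V_E(t):=\int_{\{x\in\Omega\,:\,{\rm dist}(x,E)<2\sqrt t\}}d(x)\,\dee x.
$$
To each $y\in\Omega$ we attach a cone over a ball of radius $\sqrt t$ inscribed in $\Omega$.
The cone lies below $d$, touches $d$ at $y$, grows with $t$,
and loses at most a fixed factor under the heat flow during time $t$.
These properties pass to the supremum over $y\in E$.
Testing Duhamel's formula with this supremum gives a Bernoulli differential inequality, and \eqref{key} follows.
The shape of $E$ and its position relative to $\partial\Omega$ play no role.
The same cones also give Theorem~\ref{T1}.

Several ingredients are borrowed.
Testing with a function that satisfies $-\Delta\varphi\le\lambda\varphi$ is Kaplan's method \cite{Ka},
and a semigroup version of it is due to Weissler \cite{We}.
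Lemma~\ref{L31} is an abstract form of the integral inequality in \cite{HI18,HIT},
with the heat kernel replaced by a general increasing weight;
see \cite{IS} for a related differential inequality.
Balls tangent to the boundary appear in \cite[Lemma~4.1]{HI24}.
The local bounds \eqref{loc} and the construction of the trace by almost monotonicity follow the scheme of \cite{HI18,HIT,HI24}.
Reciprocal volume integrals like that in \eqref{key} occur in \cite[Theorem~1.3]{HI24}
and in Fujita-type criteria on graphs and complete manifolds \cite{GHHS,QiS}.
What we add is the envelope of cones, together with the positivity argument that identifies the trace in Theorem~\ref{T1}-(2).

Section~2 constructs the cones and proves Theorem~\ref{T1}.
Section~3 proves \eqref{key} and Theorems~\ref{T2} and \ref{T3}.

\section{Proof of Theorem~\ref{T1}}
For a solution $u$ to \eqref{E} we write $\dee\nu_t:=d(x)u(x,t)\,\dee x$.
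We begin with two direct consequences of \eqref{defE}.
\begin{lemma}
\label{L21}
Let $u$ solve \eqref{E} in $Q_T$. For a.a.~$t\in(0,T)$ and a.a.~$\tau\in(0,t)$, every Borel function $f\ge0$ satisfies
\begin{equation}
\label{dual}
\int_\Omega fu(t)\,\dee x=\int_\Omega[S(t-\tau)f]\,u(\tau)\,\dee x
+\int_\tau^t\!\int_\Omega[S(t-s)f]\,u(s)^p\,\dee x\,\dee s.
\end{equation}
Moreover, for every compact $L\subset\overline\Omega$ and every $T'\in(0,T)$,
\begin{equation}
\label{loc}
\esssup_{0<\tau<T'}\nu_\tau(L)<\infty,\qquad\int_0^{T'}\!\!\int_Ld(x)u(x,s)^p\,\dee x\,\dee s<\infty.
\end{equation}
\end{lemma}
{\bf Proof.}
Both sides of \eqref{defE} are measurable in $(x,t,\tau)$.
By Fubini's theorem, \eqref{defE} holds for almost all triples with $\tau<t$,
and the variables may be chosen in any order.
Multiplying by $f(x)$, integrating, and using the symmetry of $G$, we get \eqref{dual}.

Next choose $(x,t)\in\Omega\times(T',T)$ such that $u(x,t)<\infty$ and \eqref{defE} holds for a.a.~$\tau\in(0,t)$.
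By (G2) and compactness, there is $c>0$ with $G(x,y,t-s)\ge c\,d(y)$ for $y\in L$ and $s\in[0,T']$. Hence
$$
\nu_\tau(L)+\int_\tau^{T'}\!\!\int_Ld(y)u(y,s)^p\,\dee y\,\dee s\le c^{-1}u(x,t)
$$
for a.a.~$\tau\in(0,T')$, which gives \eqref{loc}. $\Box$

\begin{lemma}
\label{L22}
Let $U\subset\Omega$ be bounded and open, and let $0\le\varphi\in C^2(U)\cap C(\overline U)$ satisfy
$-\Delta\varphi\le\lambda\varphi$ in $U$ and $\varphi=0$ on $\partial U$.
Extend $\varphi$ by zero. Then $S(t)\varphi\ge e^{-\lambda t}\varphi$ in $\Omega$ for all $t>0$.
\end{lemma}
{\bf Proof.}
The function $e^{-\lambda t}\varphi$ is a subsolution of the heat equation in $U\times(0,\infty)$ and vanishes on $\partial U$.
By (G1), $S(t)\varphi$ is a nonnegative solution with the same initial values.
Apply the comparison principle. $\Box$
\vspace{5pt}

We now define the cones. For each $y\in\Omega$ fix a nearest point $z\in\partial\Omega$, so that $y=z+d(y)n_z$.
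For $r\in(0,R_*)$ put
$$
y_r:=z+\max\{d(y),r\}\,n_z,\qquad
h_{y,r}(x):=d(y_r)\bigg(1-\frac{|x-y_r|}r\bigg)_+.
$$
Thus $y_r=y$ as long as $B(y,r)$ fits in $\Omega$; for larger $r$ the ball is pushed inward along the normal.
By \eqref{ball},
\begin{equation}
\label{geom}
B(y_r,r)\subset\Omega,\qquad d(y_r)=\max\{d(y),r\},\qquad|y_r-y|=(r-d(y))_+<r.
\end{equation}
\begin{lemma}
\label{L23}
The cones have the following properties.
\begin{itemize}
\item[{\rm (a)}] $h_{y,r}(y)=d(y)$, and $0\le h_{y,r}\le d\chi_{B(y,2r)}$.
\item[{\rm (b)}] $h_{y,r}(x)$ is continuous in $(x,r)$ and nondecreasing in $r$.
\item[{\rm (c)}] For each $\epsilon\in(0,1)$ there is $\lambda=\lambda(N,\epsilon)>0$ such that
$$
S(t)h_{y,r}\ge(1-\epsilon)e^{-\lambda t/r^2}h_{y,r}\quad\mbox{in $\Omega$ for all $t>0$}.
$$
\end{itemize}
\end{lemma}
{\bf Proof.}
By \eqref{geom},
$$
h_{y,r}(x)=d(y)\bigg(1-\frac{|x-y|}r\bigg)_+\ \mbox{ if $r\le d(y)$},\qquad
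h_{y,r}(x)=(r-|x-y_r|)_+\ \mbox{ if $r\ge d(y)$}.
$$
Both expressions equal $d(y)$ at $x=y$.
Both are continuous and nondecreasing in $r$, the second because $y_r$ moves with unit speed.
The cone vanishes outside $B(y_r,r)\subset B(y,2r)$.
Inside $B(y_r,r)$, the inequality $d(y_r)\ge r$ gives $h_{y,r}(x)\le d(y_r)-|x-y_r|\le d(x)$.
This proves (a) and (b).

For (c), let $B:=B(0,1)$ and $\theta(x):=1-|x|$.
We first find $\varphi\in C^2(\overline B)$, harmonic near $\partial B$, with
\begin{equation}
\label{prof}
(1-\epsilon)\theta\le\varphi\le\theta.
\end{equation}
The function $H(x):=\int_{|x|}^1s^{1-N}\,\dee s$ is harmonic for $x\neq0$, and $H/\theta\to1$ as $|x|\to1$.
So $(1-\epsilon/2)H$ satisfies \eqref{prof} on some annulus $a\le|x|\le1$.
On the ball $|x|\le(1+a)/2$, where $\theta$ has a positive minimum,
a close smooth approximation of $(1-\epsilon/2)\theta$ satisfies \eqref{prof}.
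Convex combinations preserve \eqref{prof}, so joining the two functions by a smooth cut-off gives $\varphi$.

Now $\Delta\varphi$ is bounded and vanishes outside a compact subset of $B$, on which $\varphi$ has a positive minimum.
Hence $-\Delta\varphi\le\lambda\varphi$ in $B$ for some $\lambda=\lambda(N,\epsilon)>0$.
Set $\tilde\varphi(x):=d(y_r)\varphi((x-y_r)/r)$ in $B(y_r,r)$ and $\tilde\varphi:=0$ elsewhere.
By \eqref{prof} and Lemma~\ref{L22} with $U=B(y_r,r)$,
$$
S(t)h_{y,r}\ge S(t)\tilde\varphi\ge e^{-\lambda t/r^2}\tilde\varphi\ge(1-\epsilon)e^{-\lambda t/r^2}h_{y,r}.
$$
This proves (c). $\Box$
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T1}.}
Let $0\le\psi\in C_c(\overline\Omega)$ and $\delta>0$. We claim that there is $t_\delta>0$ such that
\begin{equation}
\label{approx}
\int_\Omega\psi(x)d(x)K(x,y,t)\,\dee x\ge(\psi(y)-\delta)_+,\qquad y\in\overline\Omega,\quad0<t<t_\delta.
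\end{equation}
By (G2) both sides are continuous in $y$, so it suffices to treat $y\in\Omega$ with $\psi(y)>\delta$.
The left side then equals $[S(t)(d\psi)](y)/d(y)$.
By uniform continuity, choose $r\in(0,R_*)$ such that $\psi$ varies by at most $\delta/2$ between points at distance at most $2r$.
Lemma~\ref{L23}-(a) gives $d\psi\ge(\psi(y)-\delta/2)h_{y,r}$, and Lemma~\ref{L23}-(c) then gives
$$
\frac{[S(t)(d\psi)](y)}{d(y)}\ge(1-\epsilon)e^{-\lambda t/r^2}\Big(\psi(y)-\frac\delta2\Big).
$$
Taking first $\epsilon$ and then $t$ small, independently of $y$, we obtain \eqref{approx}.
\vspace{3pt}

We prove (1). Put $g(t):=\int\psi\,\dee\nu_t$.
Take $f=d\psi$ in \eqref{dual} and drop the last term.
By \eqref{approx} and \eqref{loc}, for a.a.~small $t$ and a.a.~$\tau\in(0,t)$,
$$
g(t)\ge\int_\Omega(\psi-\delta)_+\,\dee\nu_\tau\ge g(\tau)-\delta\,\nu_\tau({\rm supp}\,\psi)\ge g(\tau)-C\delta,
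$$
where $C$ is independent of $\delta$.
Letting $\tau\to+0$, then $t\to+0$, and finally $\delta\to+0$, we find
$$
\essliminf_{t\to+0}g(t)\ge\esslimsup_{\tau\to+0}g(\tau).
$$
So the essential limit of $g$ exists, and it is finite by \eqref{loc}.
By linearity it exists for all $\psi\in C_c(\overline\Omega)$ and defines a positive linear functional.
The Riesz representation theorem gives the existence and uniqueness of $\nu$.
\vspace{3pt}

We prove (2). Let $u$ solve \eqref{P}. Apply $S(t-\tau)$ to \eqref{defP} at time $\tau$.
By \eqref{Ksemi} and Tonelli's theorem, for a.a.~$\tau\in(0,T)$ and all $(x,t)\in\Omega\times(\tau,T)$,
\begin{equation}
\label{restart}
[S(t-\tau)u(\tau)](x)=\int_{\overline\Omega}K(x,y,t)\,\dee\mu(y)+\int_0^\tau[S(t-s)u(s)^p](x)\,\dee s.
\end{equation}
Together with \eqref{defP} this gives \eqref{defE}. Thus $u$ solves \eqref{E} and has a trace $\nu$.
By \eqref{defP} and \eqref{approx}, $g(t)\ge\int(\psi-\delta)_+\,\dee\mu$ for a.a.~small $t$.
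Letting $t\to+0$ and $\delta\to+0$, we get $\nu\ge\mu$.

For the converse, fix a point $(x,t)$ at which \eqref{defP} holds and $u(x,t)<\infty$, and let $0\le\psi\le1$.
As $\tau\to+0$, the last term of \eqref{restart} tends to $0$.
The left side is at least $\int\psi(y)K(x,y,t-\tau)\,\dee\nu_\tau(y)$.
By (1) and \eqref{loc}, this integral has the essential limit $\int\psi(y)K(x,y,t)\,\dee\nu(y)$,
since $K(x,\cdot,t-\tau)\to K(x,\cdot,t)$ uniformly on ${\rm supp}\,\psi$.
Letting $\psi$ increase to $1$, we obtain
$$
\int_{\overline\Omega}K(x,y,t)\,\dee\nu(y)\le\int_{\overline\Omega}K(x,y,t)\,\dee\mu(y)<\infty.
$$
Since $\nu\ge\mu$ and $K>0$, this forces $\nu=\mu$. $\Box$

\section{Interior and boundary estimates of initial traces}
Throughout this section $u$ solves \eqref{E} in $Q_T$ and $\nu$ is its initial trace.
A negative power of a divergent integral is read as $0$.

\subsection{Preliminaries}
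The next lemma is Kaplan's argument for a weight that increases in time.
\begin{lemma}
\label{L31}
Let $0\le\psi\in C_c(\overline\Omega)$ with $\psi\not\equiv0$, and let $c>0$.
Let $\Phi_t(x)$ be a Borel function of $(x,t)\in Q_T$ such that, for $0<s<t<T$,
\begin{itemize}
\item[{\rm (i)}] $d\psi\le\Phi_s\le\Phi_t$;
\item[{\rm (ii)}] $\Phi_t/d$ is bounded and vanishes outside a bounded set;
\item[{\rm (iii)}] $S(t-s)\Phi_t\ge c\,\Phi_t$.
\end{itemize}
Then
$$
\int_{\overline\Omega}\psi\,\dee\nu\le
\bigg((p-1)c^p\int_0^T\|\Phi_t\|_{L^1(\Omega)}^{1-p}\,\dee t\bigg)^{-\frac1{p-1}}.
$$
\end{lemma}
{\bf Proof.}
We may assume that $m:=\int\psi\,\dee\nu>0$. Set
$$
F(t):=m+\int_0^t\!\int_\Omega\Phi_s\,u(s)^p\,\dee x\,\dee s.
$$
By (i), (ii), and \eqref{loc}, $F$ is finite, and hence locally absolutely continuous, on $[0,T)$.
Take $f=\Phi_t$ in \eqref{dual}. By (i) and (iii), for a.a.~$t$ and a.a.~$\tau\in(0,t)$,
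$$
\int_\Omega\Phi_t\,u(t)\,\dee x\ge c\int_\Omega\psi\,\dee\nu_\tau+c\int_\tau^t\!\int_\Omega\Phi_s\,u(s)^p\,\dee x\,\dee s.
$$
Letting $\tau\to+0$ and using H\"older's inequality, we get
$$
cF(t)\le\int_\Omega\Phi_t\,u(t)\,\dee x\le\|\Phi_t\|_{L^1(\Omega)}^{1-\frac1p}F'(t)^{\frac1p}
$$
for a.a.~$t\in(0,T)$. Therefore
$$
c^p\int_0^T\|\Phi_t\|_{L^1(\Omega)}^{1-p}\,\dee t\le\int_0^T\frac{F'(t)}{F(t)^p}\,\dee t\le\frac{m^{1-p}}{p-1},
$$
which is the assertion. $\Box$

\begin{proposition}
\label{P31}
If $T\le R_*^2$, then \eqref{key} holds for every nonempty, bounded, relatively open set $E\subset\overline\Omega$.
\end{proposition}
{\bf Proof.}
Define
$$
\Phi_t(x):=\sup_{y\in E\cap\Omega}h_{y,\sqrt t}(x),\qquad(x,t)\in Q_T.
$$
By Lemma~\ref{L23}-(b), this function is lower semicontinuous in $(x,t)$ and nondecreasing in $t$.
By Lemma~\ref{L23}-(a),
$$
d\chi_E\le\Phi_t\le d\chi_{\{{\rm dist}(\cdot,E)<2\sqrt t\}}.
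$$
Put $c:=\frac12e^{-\lambda(N,1/2)}$. For $0<s<t$ and each $y\in E\cap\Omega$, Lemma~\ref{L23}-(c) gives
$$
S(t-s)\Phi_t\ge S(t-s)h_{y,\sqrt t}\ge c\,h_{y,\sqrt t}.
$$
Taking the supremum over $y$, we obtain (iii).
So Lemma~\ref{L31} applies to every nonzero $\psi\in C_c(\overline\Omega)$ with $0\le\psi\le\chi_E$,
and $\|\Phi_t\|_{L^1(\Omega)}\le V_E(t)$.
Since $E$ is relatively open, the supremum of $\int\psi\,\dee\nu$ over such $\psi$ is $\nu(E)$. $\Box$

\subsection{Proof of Theorem~\ref{T2}}
It remains to evaluate the integral in \eqref{key}.
In the proofs of (1)--(3) we take $E=B_\Omega(z,\sigma)$, and $C$ depends only on $N$ and $p$.
Since $d(x)\le d(z)+|x-z|$,
\begin{equation}
\label{vol}
V_E(t)\le C(d(z)+\sigma+\sqrt t)(\sigma+\sqrt t)^N.
\end{equation}

\noindent{\bf Proof of (1).}
Let $s\in[\sigma,\sqrt T)$. By \eqref{vol}, $V_E(t)\le C(d(z)+s)s^N$ for $t<s^2$.
Restricting the integral in \eqref{key} to $(0,s^2)$ gives
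$\nu(E)\le C(d(z)+s)s^{N-2/(p-1)}$. $\Box$
\vspace{5pt}

\noindent{\bf Proofs of (2) and (3).}
Set
$$
\begin{array}{llll}
k:=N, & M:=d(z)+\sigma, & \ell:=\max\{\sigma,\min\{d(z),\sqrt T\}\} & \mbox{in case (2)},\vspace{3pt}\\
k:=N+1, & M:=1, & \ell:=\sqrt T & \mbox{in case (3)}.
\end{array}
$$
In both cases $\sigma\le\ell\le\sqrt T$ and $k(p-1)/2=1$,
and \eqref{vol} gives $V_E(t)\le CM(\sigma^2+t)^{k/2}$ for $t<\ell^2$. By \eqref{key},
$$
\nu(E)\le CM\bigg(\int_0^{\ell^2}\frac{\dee t}{\sigma^2+t}\bigg)^{-\frac k2}
=CM\bigg[\log\bigg(1+\frac{\ell^2}{\sigma^2}\bigg)\bigg]^{-\frac k2}
\le CM\bigg[\log\bigg(e+\frac\ell\sigma\bigg)\bigg]^{-\frac k2}.
$$
The last step uses $(1+a^2)^2\ge e+a$ for $a\ge1$.
Both assertions follow. $\Box$
\vspace{5pt}

\noindent{\bf Proof of (4).}
Fix $z\in\partial\Omega$ and take $E=\{x\in B_\Omega(z,1):d(x)<\sigma\}$.
Since $\partial\Omega$ is locally a Lipschitz graph,
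the set $\{x\in B_\Omega(z,1+2\sqrt T):d(x)<\rho\}$ has volume at most $C\rho$ for all $\rho>0$.
Here $C$ may depend on $\Omega$, $z$, and $T$, but not on $\rho$.
With $\rho=\sigma+2\sqrt t$ this gives $V_E(t)\le C(\sigma^2+t)$ for $t<T$. By \eqref{key},
$$
\nu(\partial\Omega\cap B(z,1))\le\nu(E)\le C\bigg(\int_0^T(\sigma^2+t)^{1-p}\,\dee t\bigg)^{-\frac1{p-1}}.
$$
If $p\ge2$, the right side tends to $0$ as $\sigma\to+0$.
Countably many balls $B(z,1)$ cover $\partial\Omega$, so $\nu(\partial\Omega)=0$.
This completes the proof of Theorem~\ref{T2}. $\Box$

\subsection{Proof of Theorem~\ref{T3}}
We apply Lemma~\ref{L31} with another weight.
For $\rho\in(0,R^2)$ put $\eta:=(1-d^2/\rho)_+$ and $\varphi_\rho:=\phi\eta^2$.
In the bounded open set $U:=\{x\in\Omega:d(x)^2<\rho\}$ we have $|\nabla d|=1$, so that
$$
|\nabla\eta|=\frac{2d}\rho,\qquad|\nabla\eta|^2=\frac{4(1-\eta)}\rho,\qquad|\Delta\eta|\le\frac{2(1+A)}\rho.
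$$
By \eqref{hyp}, with $b:=13A+12$,
\begin{align*}
\Delta\varphi_\rho&=\eta^2\Delta\phi+4\eta\langle\nabla\phi,\nabla\eta\rangle+2\phi\eta\Delta\eta+2\phi|\nabla\eta|^2\\
&\ge\frac\phi\rho\,(8-b\eta)\ge-\frac{b^2}{32\rho}\,\varphi_\rho\qquad\mbox{in}\quad U,
\end{align*}
where the last inequality is $(b\eta-16)^2\ge0$.
Lemma~\ref{L22} gives $S(\tau)\varphi_\rho\ge e^{-b^2/32}\varphi_\rho$ for $0<\tau\le\rho$.
Also, $\varphi_\rho$ is nondecreasing in $\rho$, and $\varphi_\rho/d\in C_c(\overline\Omega)$.
Hence Lemma~\ref{L31} applies with
$$
\Phi_t:=\varphi_{\max\{t,2\sigma^2\}},\qquad\psi:=\varphi_{2\sigma^2}/d,\qquad c:=e^{-b^2/32}.
$$
Since $\psi\ge\phi/(4d)$ on $\Omega(\sigma)$ and
$\|\Phi_t\|_{L^1(\Omega)}\le\int_{\Omega(\sqrt t)}\phi\,\dee x$ for $t>2\sigma^2$,
Theorem~\ref{T3} follows. $\Box$

\end{document}
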